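\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{chas}{Chas's Theorem}
\newtheorem*{cory}{Corollary of the Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{prob}[theo]{Problem}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Minimal intersection of non-simple curves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chas proved that the Goldman bracket of two free homotopy classes of curves on an oriented surface has as many terms as their minimal intersection number, provided that one class is simple. We prove two theorems that do not assume simplicity.

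First, the bracket of two distinct unoriented classes vanishes only if the classes have disjoint representatives, as conjectured by Chas and Kabiraj. Second, neither the oriented nor the unoriented bracket of two distinct classes has any cancellation if both are proper powers, or if both are powers of one class. Thus $[x^p,y^q]$ counts intersections for all $p,q\ge2$, a range which is optimal, and $[x,\bar x]$ and $[x,x^2]$ count self-intersections. As an application of the method, we show that every cancellation in the oriented bracket comes from the reflection of a pair of pants covering the surface.
\end{abstract}

\section{Introduction}

Let $x$ and $y$ be free homotopy classes of oriented closed curves on an oriented surface $\Sigma$, and let $i(x,y)$ be the least number of transverse crossings between a representative of $x$ and one of $y$. Goldman's bracket $[x,y]$ is the sum, over the crossings of two representatives, of the classes of the loop products formed there, each with the sign of its crossing \cite{Go}. Write $\bar x$ for $x$ with its direction reversed, and identify the underlying unoriented class with $\widehat x=x+\bar x$. The unoriented bracket, also called the Thurston--Wolpert--Goldman bracket, is
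$$[\widehat x,\widehat y]=[x,y]+[x,\bar y]+[\bar x,y]+[\bar x,\bar y].$$
Let $g(x,y)$ be the number of terms of $[x,y]$, and $u(x,y)$ the number of terms $\widehat z$ of $[\widehat x,\widehat y]$, both counted with multiplicity. Then $g\le i$ and $u\le 2i$, with equality exactly when no terms cancel. Our starting point is the main theorem of \cite{Ch2}.

\begin{chas}
If $x$ or $y$ has a simple representative, then $g(x,y)=i(x,y)$ and $u(x,y)=2i(x,y)$.
\end{chas}

Without simplicity, $[x,y]$ can vanish although $x\neq y$ and $i(x,y)>0$ \cite[Example 9.1]{Ch2}. Later work has recovered the lost information by taking powers. Chas and Gadgil \cite{CG} showed that $[x^p,y^q]$ counts intersections for large exponents, with a threshold that depends on the curves. On surfaces with boundary, Chas and Krongold \cite{CKr} showed that $[x,x^p]$ counts self-intersections for $p\geq3$. For small exponents there are non-vanishing theorems. If $x$ is neither simple nor a proper power, then $[x,\bar x]\ne0$ \cite{APPR} and $[x,x^2]\neq0$ \cite{CK2}. Wakuda \cite{Wa} proved that, for $p\ge2$, $[x^p,y]=0$ only if $i(x,y)=0$ or $y=x^p$.

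These results leave two questions open. Chas and Kabiraj \cite{CK1} conjectured that the unoriented bracket detects disjointness for all distinct classes, with no powers taken. Chas \cite{Ch1} asked whether $[x^p,x^q]$ counts self-intersections for all distinct non-zero $p$ and $q$. We settle both, and replace the threshold of \cite{CG} by the best possible one.

\begin{main}
Let $x$ and $y$ be free homotopy classes of oriented closed curves on an oriented surface.
\begin{enumerate}[(1)]
\item If $\widehat x\ne\widehat y$, then $[\widehat x,\widehat y]=0$ if and only if $i(x,y)=0$.
\item Suppose that $x$ and $y$ are both proper powers, or that they are powers of one class, with exponents of either sign. If $x\neq y$, then $g(x,y)=i(x,y)$. If $\widehat x\neq\widehat y$, then $u(x,y)=2i(x,y)$.
\end{enumerate}
\end{main}

The first consequence is a disjointness criterion with no exceptional cases.

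\begin{cory}
Two classes $x$ and $y$ have disjoint representatives if and only if $[x,y]=[x,\bar y]=0$.
\end{cory}

The second gives formulas for intersection numbers.

\begin{cory}
If $p,q\ge2$ and $x^p\ne y^q$, then $g(x^p,y^q)=pq\,i(x,y)$. If $x$ is not a proper power and has minimal self-intersection number $s(x)$, then $g(x^p,x^q)=2|pq|\,s(x)$ for all distinct non-zero integers $p$ and $q$.
\end{cory}

The first formula fails for $q=1$, however large $p$ is (Example~\ref{sharp}).

The proof has three steps.
\begin{enumerate}[(1)]
\item Two equal terms give a map of a closed surface of Euler characteristic $-2$ to $\Sigma$. We deduce that every cancellation takes place in a free subgroup of rank two. This reduces the theorem to the pair of pants and the one-holed torus.
\item For powers, an inequality of Duncan and Howie \cite{DH}, in the form given by Louder and Wilton \cite{LW}, lets us cut up that surface. Either the two classes coincide, or one of them becomes simple in a cover containing the cancellation, against Chas's Theorem.
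\item For the unoriented bracket, we draw the curves on a four-valent spine so that they cross at its vertex. We show that the terms from the two ways of smoothing these crossings cannot all cancel.
\end{enumerate}

Section~\ref{cross} fixes notation and Section~\ref{groups} carries out the first step. Sections~\ref{free} and~\ref{powers} prove part (2), and Sections~\ref{straight} and~\ref{unoriented} prove part (1). Section~\ref{examples} contains examples. Section~\ref{cause} describes all cancellations in the oriented bracket, answering \cite[Problem 13.4]{Ch2}. Section~\ref{questions} lists what remains open.

\section{Crossing pairs}\label{cross}

Finitely many curves and homotopies lie in a compact subsurface, so we take $\Sigma$ compact and connected. If $\pi_1\Sigma$ is abelian, then either all intersection numbers vanish or $\Sigma$ is the closed torus, where the theorem follows from \cite[Lemma 7.6, Example 8.1]{Ch2}. We therefore assume that $\Sigma$ is the convex core of $\HH^2/G$, where all non-trivial elements of the Fuchsian group $G=\pi_1\Sigma$ are hyperbolic.

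A subgroup of $G$ is either free or the group of a closed orientable surface of genus at least two. Its maximal cyclic subgroups are malnormal, and no non-trivial element is conjugate to its inverse. A free subgroup of rank two is the group of a pair of pants or of a one-holed torus. An element of a free group is \emph{primitive} if it belongs to a basis.

Let $A_a$ be the directed axis of $a\in G$, and $|a|_G$ its conjugacy class. We call $(a,b)$ a \emph{crossing pair} if $A_a$ and $A_b$ cross transversally, and write $\sgn(a,b)$ for the sign of the crossing. For $a\in x$ and $b\in y$,
\begin{equation}\label{bracket}
[x,y]=\sum \sgn(a,cbc^{-1})\,|a\,cbc^{-1}|_G ,
\end{equation}
where the sum runs over the double cosets $\gen a c\gen b$ for which $(a,cbc^{-1})$ is a crossing pair. There are $i(x,y)$ of them \cite[Sections 2 and 3]{CG}.

\begin{defi}
A \emph{cancellation} consists of two crossing pairs $(a,b)$ and $(a',b')$ of opposite signs such that, for some $h,k\in G$ and $\ve,\delta\in\{1,-1\}$,
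\begin{equation}\label{eq}
ab=a'b',\qquad a'=ha^{\ve}h^{-1},\qquad b'=kb^{\delta}k^{-1}.
\end{equation}
\end{defi}

Thus $u(x,y)<2i(x,y)$ exactly when there is a cancellation with $a\in x\cup\bar x$ and $b\in y\cup\bar y$. Likewise $g(x,y)<i(x,y)$ exactly when there is one with $a\in x$, $b\in y$ and $\ve=\delta=1$.

We use the following description of $A_{ab}$ \cite[Theorem 7.38.6]{Be}.

\begin{lem}\label{triangle}
For a crossing pair $(a,b)$, the axes $A_a$, $A_b$, $A_{ab}$ bound a triangle whose sides are half the respective translation lengths. Its angles along $A_{ab}$ are the angles between the forward directions, and $\sgn(a,ab)=\sgn(ab,b)=\sgn(a,b)$.
\end{lem}

If $\Sigma$ is a pair of pants or a one-holed torus, a \emph{rose} is a spine $R\subset\Sigma$ with one vertex and two edges. As in \cite{Ch1}, we write classes as cyclically reduced closed paths in $R$, and $|a|$ denotes the length of such a path. The preimage of $R$ in $\HH^2$ is a planar tree, in which $a$ has an axis $T_a$ with the same ends as $A_a$. We need two standard facts about non-commuting $a$ and $b$.
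\begin{enumerate}[(T1)]
\item $T_a\cap T_b$ has fewer than $|a|+|b|$ edges, and fewer than $|a|$ edges if $|a|=|b|$. (Otherwise the commutator, or $a^{\pm1}b$, would fix a vertex.)
\item If $T_a$ and $T_b$ meet in one vertex, or overlap with the same direction, then $|ab|=|a|+|b|$. If they overlap with opposite directions, then $|ab|<|a|+|b|$.
\end{enumerate}

\section{Some results on surface groups}\label{groups}

The goal of this section is Proposition~\ref{M}, which confines cancellation to subgroups of rank two.

Take two abstract pairs of pants, with boundary loops $a,b,ab$ and $a',b',a'b'$, and glue them as \eqref{eq} prescribes. The result is a closed surface $S$ with $\chi(S)=-2$, orientable if and only if $\ve=\delta=1$. A solution of \eqref{eq} defines an epimorphism $\pi_1S\to\gen{a,b,h,k}$.

\begin{lem}\label{rank}
If $(a,b)$ is a crossing pair and \eqref{eq} holds, then $H=\gen{a,b,h,k}$ is free of rank two.
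\end{lem}
\begin{proof}
The group $H$ is not abelian. If it is free, then $H^1(H;\mathbb Z/2)$ embeds in the four-dimensional space $H^1(S;\mathbb Z/2)$ as a subspace on which cup products vanish. So $H$ has rank two.

Otherwise $\HH^2/H$ is closed. Comparing Betti numbers shows that $S$ and $\HH^2/H$ are both orientable of genus two. Surface groups are Hopfian, so $\pi_1S\to H$ is an isomorphism, and it is induced by a homeomorphism. Then $a$ and $b$ have disjoint representatives in $\HH^2/H$, although their axes cross.
\end{proof}

For subgroups of a free group, the next lemma is due to Kent \cite{Ke} and to Louder and McReynolds \cite{LM}. We give a proof that also covers closed surfaces.

\begin{lem}\label{join}
If $H_1,H_2\le G$ are free of rank two and $H_1\cap H_2$ is not abelian, then $K=\gen{H_1,H_2}$ is free of rank two.
\end{lem}
\begin{proof}
Let $\mathcal T(K)\cong\R^{-3\chi(K)}$ be the Teichm\"uller space of the convex core of $\HH^2/K$, with variable boundary lengths. Restricting representations gives a continuous map
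$$\mathcal T(K)\to\mathcal T(H_1)\times\mathcal T(H_2)\cong\R^6 .$$
It is injective, because the image of $H_1\cap H_2$ has trivial centralizer in $PSL_2(\R)$. By invariance of domain, either $\chi(K)=-1$, as desired, or the image is open.

On the image, a non-trivial $a\in H_1\cap H_2$ has the same length in both factors. If the image were open, this length would be constant on an open subset of $\mathcal T(H_1)$, and hence everywhere by analyticity. But lengths are unbounded on the Teichm\"uller space of a surface with boundary.
\end{proof}

\begin{prop}\label{M}
Every crossing pair lies in a free subgroup $M\le G$ of rank two with the following properties.
\begin{enumerate}[(1)]
\item If $c\in G$ and $M\cap cMc^{-1}\neq1$, then $c\in M$. In particular, $M$ contains all roots of its elements.
\item If $(a,b)$ is any crossing pair in $M$ and \eqref{eq} holds, then $h,k\in M$.
\end{enumerate}
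\end{prop}
\begin{proof}
In a free group, ascending chains of subgroups of bounded rank stabilize \cite{Ta}. Since a subgroup of $G$ is free or finitely generated, the same holds in $G$. Let $M$ be maximal among the rank two subgroups containing the pair.

In (1), the group $\gen{M,c}$ has three generators, so it is free. It is a proper quotient of the free group of rank three, so it has rank two and equals $M$. In (2), Lemmas~\ref{rank} and~\ref{join} show that $\gen{M,h,k}$ has rank two, so it also equals $M$.
\end{proof}

\section{Proper powers in free groups}\label{free}

This section is about the equation \eqref{eq} in the free group $F=\pi_1R$ of a rose. Its result is Theorem~\ref{basis}.

Let $\alpha\in F$ be non-trivial and not a proper power, and represent it by an immersion $C_\alpha\to R$ of a subdivided circle. Louder and Wilton \cite{LW} proved that this immersion lifts to an embedding $C_\alpha\to R\times\R$. We call the second coordinate the \emph{height}. Of two edges of $C_\alpha$ over the same edge of $R$, one is higher than the other throughout, endpoints included. The next two lemmas are versions of the inequality of \cite{DH,LW}, and the counting argument is theirs.

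\begin{lem}\label{stack}
Let $C\to C_\alpha$ be a covering of degree $d$, possibly disconnected. Suppose that $C\to R$ factors through a surjective map of graphs $C\to\Gamma$ under which every edge of $\Gamma$ has exactly two preimages. If $d>-\chi(\Gamma)$, then two edges of $C$ with the same image in $\Gamma$ have the same image in $C_\alpha$.
\end{lem}
\begin{proof}
Suppose not. Then one of the two edges over each edge of $\Gamma$ is higher; call it \emph{upper}. Over each vertex of $\Gamma$ choose a vertex of $C$ of greatest height. Both edges at the chosen vertex are upper. Therefore the upper edges form at most $\#\{\text{edges of }\Gamma\}-\#\{\text{vertices of }\Gamma\}=-\chi(\Gamma)$ maximal arcs.

Let $e_+$ and $e_-$ be the highest and lowest edges of $C_\alpha$ over some edge of $R$. Every preimage of $e_+$ is upper, and no preimage of $e_-$ is. These preimages alternate along $C$, so there are at least $d$ arcs, a contradiction.
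\end{proof}

\begin{lem}\label{arc}
Let $T$ be a compact surface, not necessarily orientable, and let $f\colon T\to R$ be a map whose restriction to $\partial T$ factors through a covering $\partial T\to C_\alpha$ of degree $d>-\chi(T)$. After a homotopy of $f$ relative to $\partial T$, some properly embedded arc is mapped to a point and has two ends with the same image in $C_\alpha$.
\end{lem}
\begin{proof}
Make $f$ transverse to the midpoints of the edges of $R$. The arcs in their preimage pair off the edges of $\partial T$. Let $\Gamma$ be the graph obtained by identifying paired edges. Its edges correspond to the arcs, and its vertices to the boundary circles of the pieces into which the arcs cut $T$. Each piece has Euler characteristic at most one, so $\chi(\Gamma)\ge\chi(T)$. Now apply Lemma~\ref{stack}.
\end{proof}

\begin{lem}\label{root}
Let $a,b\in F$ be non-commuting elements satisfying \eqref{eq}, with $a$ a proper power. Then $H=\gen{a,b,h,k}$ has a subgroup $H_1$ of rank two, containing $a$, $b$ and $k$, in which $a'$ is conjugate to $a^\ve$ and $a$ is a power of a primitive element. If $\delta=1$, then $a$ is primitive in $H_1$.
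\end{lem}
\begin{proof}
Write $a=\alpha^p$, with $p\ge2$ and $\alpha$ not a proper power. Let $T$ be $S$ cut along the curve $a$. It has $\chi(T)=-2$ and is orientable if $\delta=1$. There is a map $f\colon T\to R$ for which the image of $\pi_1T$ is the non-abelian group $K=\gen{a,b,k}$, and the two boundary loops map to $a$ and $a'$.

Since $2p>2$, Lemma~\ref{arc} provides an arc $\gamma$. Move the base point to $\gamma$, and replace $\alpha$ by the conjugate that $C_\alpha$ reads from the ends of $\gamma$. Either $\gamma$ joins the two boundary circles, or it divides one of them into arcs reading $\alpha^j$ and $\alpha^{p-j}$ with $0<j<p$. Let $T'$ be $T$ cut along $\gamma$. Then $\chi(T')=-1$, and each boundary circle of $T'$ maps to a conjugate of a power of $\alpha$.

\emph{Each component of $T'$ has cyclic image in $F$.} If $\gamma$ separates, neither side is a disc, and the side containing the uncut boundary circle is not an annulus, because $0<j<p$. So that side has Euler characteristic $-1$, and the other is a M\"obius band. In all cases it remains to consider the component $T_1$ with $\chi(T_1)=-1$. Either a boundary circle of $T_1$ maps to the identity, or the absolute values of its boundary exponents add up to at least two. In the second case Lemma~\ref{arc} gives an arc in $T_1$. A boundary loop at one end of this arc fails to commute with a second loop, namely the boundary loop at the other end if the ends lie on different circles, and otherwise the loop formed by the arc and part of the boundary. Both loops map to powers of one element. So in both cases $f$ is not injective on $\pi_1T_1$, which is free of rank two, and the image is cyclic.

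There are now three possibilities.

(a) \emph{The arc joins the two boundary circles.} Then $\pi_1T$ is generated by $\pi_1T'$ and one boundary loop, so $K=\gen{\alpha^p,z}$ for some $z$. Both boundary loops, based at $\gamma$, map to $\alpha^{\pm p}$. Take $H_1=K$. Here $a$ is primitive.

(b) \emph{The arc divides a boundary circle into two arcs, each of which closes up with one copy of $\gamma$ in $T'$.} The image of the fundamental group of $T'$ based at either copy is cyclic and contains $\alpha^j$ or $\alpha^{p-j}$, so it lies in $\gen\alpha$. If $T'$ is connected, a path between the two copies also maps into $\gen\alpha$, by malnormality. Thus $K$ is cyclic, a contradiction.

(c) \emph{The arc divides a boundary circle into two arcs, each of which joins the two copies of $\gamma$.} Then $T$ is non-orientable, so $\delta=-1$. We have $K=\gen{\alpha^j,z}$, where $z$ generates the image of $\pi_1T'$. The uncut boundary loop is conjugate in $K$ to a power of $z$, and in $H$ to $\alpha^{\pm p}$. Hence $z=c\alpha^ec^{-1}$ for some $c\in H$ and some integer $e$. Take $H_1=\gen{\alpha^{\gcd(j,e)},c}$. Then $K\le H_1\le H$, the two generators of $H_1$ form a basis, and both boundary loops are conjugate in $H_1$ to $\alpha^{\pm p}$.

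In (a) and (c), $a'$ is conjugate in $H_1$ to $a^{\pm1}$. The exponent is $\ve$, since $a$ is not conjugate to $a^{-1}$.
\end{proof}

We recall three classical facts about a free group $K$ of rank two.
\begin{enumerate}[(F1)]
\item (Nielsen; see \cite{CMZ}.) Primitive elements with the same homology class are conjugate. Automorphisms with the same action on homology differ by an inner automorphism.
\item \cite{CMZ} In a cyclically reduced primitive word involving both generators, the exponents of one generator are all $1$ or all $-1$, and those of the other take at most two values, which are consecutive.
\item \cite{BS} If $K\le F$, and $b\in K$ is a proper power in $F$ but not in $K$, then $b$ is primitive in $K$.
\end{enumerate}

\begin{theo}\label{basis}
Let $a=\alpha^p$ and $b=\beta^q$ be non-commuting elements of $F$, where $p,q\ge2$, neither $\alpha$ nor $\beta$ is a proper power, and $\beta$ is not conjugate to $\alpha^{\pm1}$. Suppose that \eqref{eq} holds. Then there is a subgroup $H_2$ containing $a$ and $b$, in which $a'$ is conjugate to $a$ and $b'$ to $b$, and which has a basis $(a,b_0)$ with $b_0$ conjugate in $H_2$ to $b$.
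\end{theo}
\begin{proof}
Apply Lemma~\ref{root}, and choose $h$ afresh in $H_1$. Apply the lemma again with the roles of $a$ and $b$ exchanged, which is done by inverting \eqref{eq}. We obtain a subgroup $H_2\le H_1$ of rank two in which \eqref{eq} holds and $b$ is a power of a primitive element, and is primitive if $\ve=1$. By Kurosh's theorem, a free factor of $H_1$ meets $H_2$ in a free factor. So $a$ is also a power of a primitive element of $H_2$, and is primitive if $\delta=1$.

In the homology of $H_2$ the classes of $a$ and $b$ are non-zero, and $(1-\ve)a+(1-\delta)b=0$. Hence $\ve=\delta$. If both were $-1$, then $a$ would be conjugate to $b^{-1}$ by (F1), contrary to hypothesis. So $\ve=\delta=1$, and $a$ and $b$ are primitive in $H_2$.

Write $H_2=\gen{a,z}$, and let $K=\gen{\alpha,z}$, which is free on these generators. The cyclically reduced word for $b$ in $a,z$ involves $z$ and is not a proper power. Substituting $a=\alpha^p$ gives a cyclically reduced word in $\alpha,z$ which is still not a proper power. By (F3), it is primitive. Its $\alpha$-exponents are multiples of $p\ge2$, so by (F2) it is a power of some $\alpha^{pe}z^{\pm1}$, and thus equal to it. Take $b_0=a^ez^{\pm1}$.
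\end{proof}

\section{Goldman brackets of powers}\label{powers}

Part (2) of the Main Theorem follows from the next statement, because $a'$ and $b'$ are conjugate to $a^\ve$ and $b^\delta$.

\begin{theo}\label{count}
Suppose that $(a,b)$ and $(a',b')$ form a cancellation, and that $a$ and $b$ are both proper powers or are conjugate to powers of one element. Then $a$ is conjugate to $b'$, or $b$ is conjugate to $a'$.
\end{theo}
\begin{proof}
By Proposition~\ref{M} we may assume that $G$ has rank two. Fix a rose $R$. Write $a=\alpha^p$ and $b=\beta^q$, where $p,q\ge1$ and neither $\alpha$ nor $\beta$ is a proper power. Put $w=ab$.

\emph{Case 1: $\beta$ is conjugate to $\alpha^{\pm1}$.} By (T1), $T_a\cap T_b$ has fewer than $|\alpha|$ edges. So, based at a common vertex of their axes, $a$, $b$ and $w$ have cyclically reduced forms
$$a=PU,\qquad b=U^{-1}Q,\qquad w=PQ,$$
with $P$ and $Q$ non-empty. Here $U$ is the overlap if $T_a$ and $T_b$ run in opposite directions along it, and is empty otherwise. The line $T_w$ is a union of segments reading $P$ and $Q$, which lie on the lines $w^jT_a$ and $w^jT_b$ and agree with them in direction. The same holds for $(a',b')$, with words $P',Q',U'$.

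Form a graph $\Gamma$ from the circle $T_w/\gen w$ by attaching an arc reading $U$ between the ends of $P$, and an arc reading $U'$ between the ends of $P'$. If one of these words is empty, identify the two ends instead. Then $-\chi(\Gamma)\le2$. The four circles $a,b,a',b'$ map to $\Gamma$, covering each edge twice, and they cover $C_\alpha$ with total degree $2(p+q)\ge4$.

By Lemma~\ref{stack}, the two axes through some edge of $\Gamma$ coincide. The edge is not in $U$ or $U'$, since $T_a\ne T_b$ and $T_{a'}\ne T_{b'}$. Therefore a $\gen w$-translate of $A_a$ or $A_b$ equals $A_{a'}$ or $A_{b'}$ as a directed line.

By Lemma~\ref{triangle}, $A_a$ and $A_{a'}$ cross $A_w$ with opposite signs, and so do $A_b$ and $A_{b'}$. So a translate of $A_a$ is $A_{b'}$, or a translate of $A_b$ is $A_{a'}$. The triangles of $(a,b)$ and $(a',b')$ have equal sides, hence equal angles. It follows that their two angles along $A_w$ are equal, so that $a$ and $b$ have the same translation length. Elements with the same directed axis and the same translation length are equal, and the conclusion follows.

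\emph{Case 2: $\beta$ is not conjugate to $\alpha^{\pm1}$.} Then $p,q\ge2$, and by symmetry we may assume $|\alpha|\ge|\beta|$. Take $H_2=\gen{a,b_0}$ from Theorem~\ref{basis}. We claim that $b_0$ is simple in $\HH^2/H_2$. It suffices to find a graph that immerses in $R$, represents $H_2$, and contains $b_0$ as an embedded circle, since such a graph embeds in the cover.

If $T_a$ and $T_{b_0}$ are disjoint, take the circles $a$ and $b_0$ joined by an arc. Otherwise, by (T1) applied to the roots, the axes share fewer than $|\alpha|+|\beta|\le|a|$ edges. Hence $a=UP$, where $U$ reads $T_a\cap T_{b_0}$ and $P$ is non-empty. Attach an arc reading $P$ to the circle $b_0$, at the images of the ends of $U$. Neither end of this arc can be folded onto the circle, because $U$ is the whole intersection. Folding the two ends onto each other, where possible, leaves the circle embedded. This proves the claim.

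The given cancellation is a cancellation in the oriented bracket of $a$ and $b$ on the surface $\HH^2/H_2$. This contradicts Chas's Theorem, so Case 2 does not occur.
\end{proof}

The second corollary of the introduction follows, because $i(x^p,y^q)=|pq|\,i(x,y)$, and $i(x,x)=2s(x)$ when $x$ is not a proper power.

\section{Straight passages}\label{straight}

This section is purely combinatorial. Fix a rose, and name its four oriented edges $N,E,S,W$ after the compass directions in which they leave the vertex. At each passage through the vertex, a reduced path goes straight, turns left or turns right. A straight passage is \emph{vertical} or \emph{horizontal}. For a non-empty reduced path $\beta$, let $\iota\beta$ be its first edge, and $\eta\beta$ the edge that would continue it straight.

A \emph{cut} of a cyclic word $x$ is a closed path $P$ obtained by opening $x$ or $\bar x$ at a straight passage. Thus $\iota P=\eta P$. Cuts are counted with multiplicity, two for each straight passage of $x$. Let $x_e$ be the number of cuts with first edge $e$, so that $x_N=x_S$ and $x_E=x_W$.

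Put $\sigma(N)=\sigma(S)=1$ and $\sigma(E)=\sigma(W)=-1$. Let $\tau$ be either of the involutions $\tau_1=(N\,E)(S\,W)$ and $\tau_2=(N\,W)(S\,E)$. A turn from a path $\beta$ into the edge $\tau\eta\beta$ is a \emph{$\tau$-turn}. For cyclic words $x$ and $y$, define
$$B_\tau=\sum_{\iota Q=\tau\iota P}\sigma(\iota P)\,|PQ|_G ,$$
where $P$ runs over the cuts of $x$ and $Q$ over those of $y$. In the difference $B=B_{\tau_2}-B_{\tau_1}$, the word $PQ$ has sign $+$ if the passage from $P$ to $Q$ is a left turn, and sign $-$ if it is a right turn. The passage from $Q$ back to $P$ always turns the other way.

\begin{theo}\label{blocks}
Suppose that $x$ and $y$ both have straight passages, and that between them they have both a vertical and a horizontal one. If $B_{\tau_1}=B_{\tau_2}=0$, then $\widehat x=\widehat y$.
\end{theo}

We keep these hypotheses for the rest of the section. The coefficients of $B_\tau$ add up to $2(x_Ny_E-x_Ey_N)$, which must be zero. So all $x_e$ and $y_e$ are positive, and $x_e=cy_e$ for a constant $c$. If $x$ and $y$ have $n$ and $m$ straight passages, then $c=n/m$. By symmetry we may assume $n\ge m\ge2$.

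A \emph{block} is a non-empty reduced path with no straight passage in its interior. The straight passages divide cuts into blocks, $P=\beta_1\cdots\beta_n$ and $Q=\gamma_1\cdots\gamma_m$. In cyclic order, the blocks of a term $PQ$ are
\begin{equation}\label{list}
\beta_2,\ \dots,\ \beta_{n-1},\ \beta_n\gamma_1,\ \gamma_2,\ \dots,\ \gamma_{m-1},\ \gamma_m\beta_1 .
\end{equation}
We call $\beta_n\gamma_1$ and $\gamma_m\beta_1$ the \emph{merged} blocks. Let $x(\beta)$ be the number of cuts of $x$ whose first block is $\beta$. It is also the number whose last block is $\beta$.

\begin{lem}\label{one}
For every block $\beta$, $x(\beta)=c\,y(\beta)$.
\end{lem}
\begin{proof}
Put $d(\beta)=x(\beta)-cy(\beta)$ and $D(e)=\sigma(e)y_{\tau e}\neq0$. In the equation $B_\tau=0$, replace each cyclic word by the formal sum of its blocks. By \eqref{list}, the word $PQ$ gives all blocks of $P$ and $Q$, minus the four end blocks, plus the two merged blocks. The first of these three contributions sums to zero, since $x_Ny_E=x_Ey_N$. The other two give
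\begin{equation}\label{level}
\sum_{\iota\gamma=\tau\eta\beta}\sigma(\eta\beta)\bigl(d(\beta)y(\gamma)-y(\beta)d(\gamma)\bigr)\,\beta\gamma
=\sum_\beta\bigl(D(\iota\beta)+D(\eta\beta)\bigr)d(\beta)\,\beta .
\end{equation}

We test this identity against random rays. Starting in direction $e$, choose a block $\gamma$ with $\iota\gamma=e$ with probability $y(\gamma)/y_e$. Follow it, make a $\tau$-turn, and repeat independently. Let $\nu^\tau_e$ be the law of the resulting infinite reduced path. Writing $\gamma\nu$ for the image of a measure $\nu$ under prefixing by $\gamma$, we have
$$y_e\nu^\tau_e=\sum_{\iota\gamma=e}y(\gamma)\,\gamma\nu^\tau_{\tau\eta\gamma}.$$
Define signed measures
$$\mu^\tau_e=\sum_{\iota\beta=e}d(\beta)\,\beta\nu^\tau_{\tau\eta\beta}.$$
Each has total mass $x_e-cy_e=0$.

Apply the linear map $\beta\mapsto\beta\nu^\tau_{\tau\eta\beta}$ to \eqref{level}. The terms with $d(\beta)y(\gamma)$ cancel those with $D(\eta\beta)$. Restricting what remains to rays with first edge $e$, we get
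$$D(e)\mu^\tau_e=-\sum_{\iota\beta=e}\sigma(\eta\beta)\,y(\beta)\,\beta\mu^\tau_{\tau\eta\beta}.$$
Evaluate this on the set of rays beginning with a given finite path. Each measure on the right gives zero, or a total mass, or the mass of the rays beginning with a shorter path. By induction on the length of the path, $\mu^\tau_e=0$ for all $e$.

This holds for both involutions, so
$$\sum_\beta d(\beta)\,\beta\bigl(\nu^{\tau_1}_{\tau_1\eta\beta}-\nu^{\tau_2}_{\tau_2\eta\beta}\bigr)=0 .$$
Suppose that $d\ne0$, and let $\beta_0$ be a shortest block with $d(\beta_0)\neq0$. Evaluate on the rays that begin with $\beta_0$ followed by the edge $\tau_1\eta\beta_0$. The block $\beta_0$ contributes $d(\beta_0)$, and other blocks of the same length contribute nothing. A longer block contributes nothing either, because the two probability measures give the same value. So $d(\beta_0)=0$, a contradiction.
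\end{proof}

A \emph{$j$-string} is a sequence of $j$ blocks. For $j\le n$, let $X_j$ be the formal sum, over the cuts of $x$, of the strings formed by their first $j$ blocks. The last $j$ blocks give the same sum. Define $Y_j$ likewise for $j\leq m$. Define a bilinear product by
$$(\beta_1,\dots,\beta_i)*(\gamma_1,\dots,\gamma_j)=\pm(\beta_1,\dots,\beta_i\gamma_1,\dots,\gamma_j),$$
with sign $+$ if the passage from $\beta_i$ to $\gamma_1$ is a left turn and $-$ if it is a right turn. The product is zero if that passage is straight or backtracks.

\begin{lem}\label{inj}
If $Z$ is a non-zero linear combination of $j$-strings, then $Z*Y_1\neq0$.
\end{lem}
\begin{proof}
Among the strings occurring in $Z$, choose $(\beta_1,\dots,\beta_j)$ with the shortest last block. Let $e$ be the edge that turns left after $\beta_j$. Add up the coefficients in $Z*Y_1$ of the strings $(\beta_1,\dots,\beta_{j-1},\beta)$ in which $\beta$ begins with $\beta_je$. The chosen string contributes $y_e$ times its coefficient. Any other string of $Z$ can contribute only if its last block already begins with $\beta_je$. In that case it contributes equally many left and right turns, since $y_N=y_S$ and $y_E=y_W$. So the total is not zero.
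\end{proof}

\begin{proof}[Proof of Theorem~\ref{blocks}]
In the equation $B=0$, replace each cyclic word by the sum of its strings of $j$ consecutive blocks, where $j\le m$. The strings without a merged block contribute zero. Indeed, such a string depends on only one of $P$ and $Q$, and the signs add up to zero as the other varies.

\emph{Step 1: $X_j=cY_j$ for $j\le m-1$.} The case $j=1$ is Lemma~\ref{one}. Let $2\le j\le m-1$. By \eqref{list}, no $j$-string contains both merged blocks, and so
$$\sum_{i=1}^{j}\bigl(X_i*Y_{j+1-i}-Y_i*X_{j+1-i}\bigr)=0 .$$
By induction this reduces to $Z*Y_1=Y_1*Z$, where $Z=X_j-cY_j$. Suppose that $Z\neq0$, and let $Z_0$ be the part of $Z$ whose first blocks have the least length. Since $j\geq2$, the product $Z_0*Y_1$ has first blocks of that same length, and it is non-zero by Lemma~\ref{inj}. All strings in $(Z-Z_0)*Y_1$ and in $Y_1*Z$ have longer first blocks. This is a contradiction.

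\emph{Step 2: $n=m$.} Suppose that $n>m$, and take $j=m$. The strings containing exactly one merged block contribute
$$\sum_{i=2}^{m}X_i*Y_{m+1-i}-\sum_{i=1}^{m-1}Y_i*X_{m+1-i}=X_m*Y_1-Y_1*X_m ,$$
by Step 1. The remaining strings are $(\beta_n\gamma_1,\gamma_2,\dots,\gamma_m\beta_1)$. Thus $X_m*Y_1$ is a combination of strings whose first block is a concatenation of two blocks of $x^{\pm1}$ or $y^{\pm1}$. By Lemma~\ref{one}, the shortest blocks of $x$ and of $y$ have the same length. Let $Z_0\neq0$ be the part of $X_m$ whose first blocks have this length. Then $Z_0*Y_1=0$, contradicting Lemma~\ref{inj}.

\emph{Step 3.} Now $c=1$. Since $x$ has straight passages of both kinds, it has a block $\beta$ with one vertical end and one horizontal end. Choose a cut $P=\beta_1\cdots\beta_{m-1}\beta$ of $x$. Since $X_{m-1}=Y_{m-1}$, there is a cut $Q=\beta_1\cdots\beta_{m-1}\gamma$ of $y$. Since $X_1=Y_1$, the block $\gamma$ is $\beta$ or $\beta^{-1}$. Both $\beta$ and $\gamma$ begin with the edge $\eta\beta_{m-1}$, whereas $\beta^{-1}$ does not. So $P=Q$ and $\widehat x=\widehat y$.
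\end{proof}

\section{Goldman brackets of unoriented curves}\label{unoriented}

We now prove part (1) of the Main Theorem. Two lemmas bring us to the situation of Theorem~\ref{blocks}. In both, $\Sigma$ is a pair of pants or a one-holed torus, and $i(x,y)>0$.

\begin{lem}\label{rose}
Either there is a rose in which $x$ and $y$ between them have both a vertical and a horizontal straight passage, or $\Sigma$ is a one-holed torus and $x$ and $y$ lie in a pair of pants obtained by cutting $\Sigma$ along a simple closed curve.
\end{lem}
\begin{proof}
For the pair of pants, write $G=\gen{c_1,c_2,c_3\mid c_1c_2c_3}$, where the $c_j$ are the boundary loops. Any two of them are the edges of a rose. Its two kinds of straight passage are the subwords $c_ic_j^{-1}$ and $c_i^{-1}c_j$. So it suffices to write $x$ as a cyclically reduced word with letters of both signs.

If the word in $c_1,c_2$ does not qualify, we may assume that it is positive. It is not a power of a boundary loop, so it contains both letters and the square of one of them. If $x=\prod c_1^{n_j}c_2$ with all $n_j\geq0$ and some $n_j\ge2$, then $x=\prod c_1^{n_j-1}c_3^{-1}$ qualifies. If $x=\prod c_1c_2^{n_j}$ with some $n_j\ge2$, then $x=\prod c_3^{-1}c_2^{n_j-1}$ qualifies.

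For the one-holed torus, every basis $(s,t)$ comes from a rose, and the straight passages are the subwords $s^{\pm2}$ and $t^{\pm2}$. Let $\#$ count cyclic occurrences of a word or its inverse in $x$ and $y$ together. Counting syllables gives
$$\#s-\#t=\#s^2-\#t^2 .$$
Choose a basis that minimizes $|x|+|y|$, named so that $\#t\le\#s$. Let $k_1,\dots,k_r$ be the exponents, possibly zero, in the cyclic subwords $(ts^kt)^{\pm1}$ of $x$ and $y$.

If $r=0$, then $x$ and $y$ are conjugate into $\gen{s,tst^{-1}}$, which is the second alternative. Otherwise substitute $t=t's^j$. This leaves the number of $t$-letters unchanged, and the new total length is a constant plus $\sum_i|k_i+j|$. This convex function of $j$ attains its minimum at some $j=-k_i$. The resulting basis is again minimal, so it still has $\#t'\le\#s$. Therefore $\#s^2\ge\#t'^2>0$.
\end{proof}

\begin{lem}\label{onesided}
If, in some rose, $x$ has a straight passage and $y$ has none, then $[\widehat x,\widehat y]\ne0$.
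\end{lem}
\begin{proof}
Two lines of the tree that cross in a single vertex both go straight there. So the tree axes of every crossing pair share an edge. By (T2), there are summands of length $|x|+|y|$, and they have the form $w=PQ$, where $P$ and $Q$ are cyclic permutations of $x^{\pm1}$ and $y^{\pm1}$ with the same first edge. We show that these summands do not cancel.

Rays with a given first edge are linearly ordered from right to left, and prefixing preserves this order. The sign of $w$ is $+$ if $Q^\infty$ is to the left of $P^\infty$, and $-$ otherwise. The ray $QP^\infty$ lies strictly on the same side of $P^\infty$ as $Q^\infty$ does, as one sees by prefixing $Q$ repeatedly. Prefixing $QP$ repeatedly shows the same for $(QP)^\infty$.

Since $P$ and $Q$ have the same first edge, the straight passages of $w$ correspond to those of the cyclic word $P$. If such a passage occurs after the non-empty prefix $P_1$ of $P=P_1P_2$, then the ray leaving it is $P_2P^\infty$ in $x^{\pm1}$ and $P_2(QP)^\infty$ in $w$. So each of these rays moves strictly left if the sign is $+$, and strictly right if it is $-$. The same holds for $\bar w$, which is a summand with the same sign.

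Fix $e$ with $x_e>0$. Let $\lambda(w)$ be the leftmost ray with first edge $e$ that leaves a straight passage of $w$ or $\bar w$, and define $\lambda(x)$ likewise. Then $\lambda(w)$ is strictly left of $\lambda(x)$ for positive summands, and strictly right of it for negative ones. So summands of opposite signs are different classes.
\end{proof}

\begin{theo}
If $[\widehat x,\widehat y]=0$ and $i(x,y)>0$, then $\widehat x=\widehat y$.
\end{theo}
\begin{proof}
Choose a crossing pair with $a\in x$ and $b\in y$, and take $M$ from Proposition~\ref{M}. Consider the four sums \eqref{bracket} for $a^{\pm1}$ and $b^{\pm1}$. The summands indexed by double cosets contained in $M$ form the unoriented bracket of $a$ and $b$ on $\HH^2/M$. By Proposition~\ref{M}, any summand that is conjugate in $G$ to one of these is itself one of these, and the conjugacy takes place in $M$. So the bracket on $\HH^2/M$ vanishes, and we may assume that $G=M$.

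In the second alternative of Lemma~\ref{rose}, the geodesics $x$ and $y$ lie in a pair of pants $\Sigma'\subset\Sigma$. No term of their bracket is peripheral in $\Sigma'$, by Lemma~\ref{triangle}, and distinct non-peripheral classes of $\Sigma'$ remain distinct in $\Sigma$. So the bracket vanishes in $\Sigma'$, and we replace $\Sigma$ by $\Sigma'$. We thus have a rose as in the first alternative. By Lemma~\ref{onesided}, both $x$ and $y$ have straight passages.

Sort the summands of $[\widehat x,\widehat y]$ by how the tree axes meet.
\begin{itemize}
\item If the axes overlap with opposite directions, the summand is shorter than $|x|+|y|$.
\item If they overlap with the same direction, it has length $|x|+|y|$, and as many $\tau_1$-turns and $\tau_2$-turns as $x$ and $y$ together.
\item If they meet in one vertex, it has length $|x|+|y|$, and two extra $\tau$-turns for exactly one $\tau$. These summands add up to $B_{\tau_2}-B_{\tau_1}$.
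\end{itemize}
Length and the numbers of turns are invariants of a class, so $B_{\tau_1}=B_{\tau_2}=0$. Theorem~\ref{blocks} gives $\widehat x=\widehat y$.
\end{proof}

This completes the proof of the Main Theorem. For the first corollary, suppose that $[x,y]=[x,\bar y]=0$. Reversing all directions gives $[\widehat x,\widehat y]=0$, so part (1) applies if $\widehat x\neq\widehat y$. If $\widehat x=\widehat y$ and $x$ is non-trivial, then $[x,\bar x]=0$, and part (2) gives $i(x,y)=i(x,\bar x)=0$.

\section{Examples}\label{examples}

On the pair of pants, put $s=c_1$ and $t=c_2^{-1}$. The subwords $st$ and $ts$ are perpendicular straight passages. Two positive words cross along a common subword $U$, possibly empty, exactly when one contains $sUt$ and the other $tUs$.

\begin{ex}\label{sharp}
In part (2), it is not enough that one class be a proper power. For $p\ge1$, put $z=t(st)^{p-1}$. Then $(st)^p=sz$, and we take $y=s^2z$. The pairs of cuts $(sz,zs^2)$ and $(zs,s^2z)$ cross with opposite signs, and both products are conjugate to $s^3z^2$. So $g((st)^p,y)<p\,i(st,y)$ for every $p$, and the unoriented bracket has cancellation too. For $p=1$ this is \cite[Example 9.1]{Ch2}.
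\end{ex}

\begin{ex}\label{family}
For $n,m\ge1$, the words $s^nt$ and $st^m$ cross only with $U$ empty, because the first does not contain $t^2$ and the second does not contain $s^2$. There are two crossings, of opposite signs, and both give $s^{n+1}t^{m+1}$. So $[s^nt,st^m]=0$, although the intersection number is two. In particular, neither condition in the first corollary can be dropped.
\end{ex}

\section{Application: The cause of cancellation}\label{cause}

A hyperbolic pair of pants has a canonical \emph{reflection}, the isometry that fixes the three perpendiculars joining its boundary components. The following theorem shows that it accounts for every cancellation in the oriented bracket. The sign attached to the hyperelliptic involution in the proof was introduced by March\'e and Wolff \cite{MW}, for representations of the genus two surface group.

\begin{theo}
A crossing pair $(a,b)$ belongs to a cancellation with $\ve=\delta=1$ if and only if $a$ and $b$ lie in a subgroup $H\le G$ such that $\HH^2/H$ is a pair of pants whose reflection carries each of the classes of $a$, $b$ and $ab$ to its inverse.
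\end{theo}
\begin{proof}
Given $H$, lift its reflection to an isometry $r$ of $\HH^2$. The crossing pair $(ra^{-1}r^{-1},rb^{-1}r^{-1})$ has the opposite sign to $(a,b)$. Its entries and its product are conjugate to $a$, $b$ and $ab$. After a conjugation, this is a cancellation.

Conversely, given a cancellation, let $H=\gen{a,b,h,k}$. The surface $S$ is orientable of genus two, and $H$ is free of rank two by Lemma~\ref{rank}. By a theorem of Zieschang \cite{Zi}, every epimorphism from $\pi_1S$ to a free group of rank two is induced by identifying $S$ with the boundary of a handlebody. The hyperelliptic involution is central in the mapping class group of $S$, so it extends over this handlebody. It therefore induces an automorphism $\theta$ of $H$ that acts as $-1$ on homology.

The involution reverses the three non-separating curves $a$, $b$, $ab$ and exchanges the two pairs of pants. By (F1), applied to the groups of these pairs of pants, we may arrange that $\theta(a)=a'^{-1}$ and $\theta(b)=b'^{-1}$.

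By (F1) again, $\theta$ is induced by an isometry of $\HH^2/H$. This is the elliptic involution if $\HH^2/H$ is a one-holed torus, and the reflection if it is a pair of pants. Since $\sgn(a'^{-1},b'^{-1})=-\sgn(a,b)$, the isometry reverses orientation, so it is the reflection. Finally, $\theta(a)$, $\theta(b)$ and $\theta(ab)=(b'a')^{-1}$ are conjugate in $H$ to $a^{-1}$, $b^{-1}$ and $(ab)^{-1}$.
\end{proof}

\section{Questions and open problems}\label{questions}

\begin{prob}
Part (1) of the Main Theorem gives only $u(x,y)>0$ when $\widehat x\neq\widehat y$ and $i(x,y)>0$. Is $u(x,y)\ge i(x,y)$? No larger multiple of $i(x,y)$ is possible, since $u(x,y)\le i(x,y)$ whenever $[x,y]=0$.
\end{prob}

\begin{prob}
We have not classified the pairs with $[x,y]=0$, $x\ne y$ and $i(x,y)>0$. The examples of \cite[Example 9.1]{Ch2} and Example~\ref{family} lie in an embedded pair of pants. Does every such pair?
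\end{prob}

\end{document}
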